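\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bvac}{\langle\mathrm{vac}|}
\newcommand{\kvac}{|\mathrm{vac}\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sfb}{\mathsf{b}}

\begin{document}

\title[The multi-species $q$-Boson system with a wall]
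{Eigenfunctions for the multi-species $q$-Boson system with an integrable wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeyama showed that the eigenfunctions of the multi-species $q$-Boson system on the line,
built from the Hecke algebra, are matrix elements of $q$-deformed bosonic operators.
We extend this identity to the half-line.
The spin and the inhomogeneity may vary from site to site, and the boundary is a solution of the
reflection equation which may recolor, create and absorb particles; every stochastic solution is allowed.
We express products of double-row operators, which give eigenfunctions of the transfer matrix,
as explicit sums over the hyperoctahedral group.
Takeyama's identity is a degenerate case.
Another special case gives eigenfunctions of the multi-species exclusion process on the half-line
with arbitrary injection and ejection rates.
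\end{abstract}

\maketitle

{\small\noindent{\it 2020 Math. Subj. Class.} 17B80, 82B23, 20C08, 60K35.}

\section{Introduction}

This article concerns the multi-species $q$-Boson system on the half-line with an integrable boundary,
which we call a wall.
We write its eigenfunctions in two ways, as sums over the hyperoctahedral group and as
matrix elements of $q$-deformed bosonic operators.

The $q$-Boson system \cite{SW} is an integrable zero-range process.
Takeyama \cite{T1} constructed a version with $r$ species from a deformation of the affine Hecke algebra,
and obtained its $k$-particle eigenfunctions on $\mathbb{Z}$ as sums over the symmetric group $\fS_k$.
The main theorem of \cite{T2} identifies these sums with matrix elements of products
$C_{\mu_1}(z_1)\cdots C_{\mu_k}(z_k)$ of entries of a monodromy matrix,
made from the $L$-operator of Garbali, de Gier and Wheeler \cite{GGW}.
Borodin and Wheeler \cite{BW1,BW2} later studied such matrix elements for arbitrary spin and
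inhomogeneities, and Bump and Naprienko \cite{BN} related them to Iwahori-spherical functions of $GL_k$.
No particle is reflected in these works.

For one species the effect of a wall is well studied.
Double-row operators give hyperoctahedral Hall--Littlewood polynomials \cite{WZ,vDE}.
Sums over reflections of the spectral parameters are known for higher spin with a diagonal boundary \cite{RSV},
and for spin $1/2$ with non-diagonal boundaries \cite{CRS,CR,NT}; see also \cite{Mo}.
For several species, the closest results known to us are the trace and recursion formulas for diagonal
boundaries \cite{BR} and the recursions for colored U-turn models \cite{Zh}.

We prove a closed formula for any number of species and arbitrary parameters at each site.
For a wall which does not absorb particles it has the form
\begin{align*}
&\bvac\,\cC^{(k)}(z_k)\cdots\cC^{(1)}(z_1)\,|\vec x;e\rangle\\
&=\mathrm{const}\sum_{\sigma\in\fB_k}\pi(\sigma)\Bigl[
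\prod_{\substack{i\le n\\ i<j\le k}}f(z_i,z_j)f(z_i,\bar z_j)\prod_{i=1}^{n}\eta_{x_i}(z_i)\;
e\otimes\sfb(z_{n+1})\otimes\cdots\otimes\sfb(z_k)\Bigr].
\end{align*}
Here $\vec x$ and $e$ record the positions and colors of $n\le k$ particles,
$\cC(z)$ is a column of the double-row monodromy matrix, and $\bar z=\epsilon/z$.
The hyperoctahedral group $\fB_k$ acts through the Hecke algebra and a reflection matrix.
The factor $\eta_x(z)$ is a plane wave, and $\sfb(z)$ accounts for the creation of particles at the wall.
As $\epsilon\to0$ the reflected waves disappear, and the theorem of \cite{T2} is recovered.

If the wall both creates and absorbs particles, as a general stochastic wall does,
then $\bvac$ is no longer an eigenfunction and has to be replaced by another reference function.
We obtain a formula in this case too.
We first prove the identity above for walls with operator entries.
We then construct a map $\cG$, given by the Hecke algebra, which turns an absorbing wall into a wall of that kind.
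The two statements form Theorem \ref{thm:main}.

Several ingredients are not new.
The reflection equation is due to Cherednik \cite{Ch}, and the double-row construction to Sklyanin \cite{Sk}.
Computing one extremal coefficient and symmetrizing is a standard device of the algebraic Bethe ansatz.
Sums in which some variables are carried by the wall appear for $r=1$ in \cite{CR}.
The map $\cG$ is a $q$-exponential of the kind used to build Markov dualities \cite{CGRS,Ku}.

Section \ref{sec:model} describes the configurations and the walls, and
Section \ref{sec:hecke} defines the sums over $\fB_k$.
Section \ref{sec:boson} introduces the bosonic operators and the transfer matrix.
The main theorem is stated and proved in Section \ref{sec:main}.

We use the following notation.
A superscript $(i)$ on a matrix or a column vector means that its indices belong to the $i$-th tensor factor.
For instance, $C^{(2)}(w)C^{(1)}(z)=\sum_{a,b}e_a\otimes e_b\,C_b(w)C_a(z)$.
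For an operator $X$ on a tensor square, $X_i$ is its action on the factors $i$ and $i+1$, and
$X^{ab}_{cd}$ is the coefficient of $e_a\otimes e_b$ in $X(e_c\otimes e_d)$.
The blocks of a matrix $K$ indexed by $0,1,\dots,r$ are $K_{00},K_{0*},K_{*0},K_{**}$,
where $*$ ranges over $1,\dots,r$.

\section{The multi-species $q$-Boson system with a wall}\label{sec:model}

We fix an integer $r\ge1$, a positive real number $t=q^2\ne1$ and a non-zero complex number $\epsilon$.
Put $\bar z=\epsilon/z$, $(t;t)_p=\prod_{i=1}^p(1-t^i)$ and
\[
f(z,w)=\frac{z-tw}{z-w},\qquad g(z,w)=-\frac{(1-t)z}{z-w}=f(w,z)-1=t-f(z,w).
\]
Observe that $f(z,\bar w)=f(w,\bar z)$.
Let $V$ have the basis $e_0,\dots,e_r$, and let $U$ be spanned by $e_1,\dots,e_r$.
Define $S\in\mathrm{End}(V^{\otimes2})$ by
\[
S(e_a\otimes e_b)=\begin{cases}e_b\otimes e_a&(a\ge b),\\
(1-t)\,e_a\otimes e_b+t\,e_b\otimes e_a&(a<b),\end{cases}
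\]
and put $\check R(z,w)=S+g(w,z)$ and $Y(z,w)=\check R(z,w)/f(z,w)$.
The $S_i$ satisfy $(S_i-1)(S_i+t)=0$ and the braid relations, and \cite{J}
\begin{equation}\label{eq:YBE}
\begin{gathered}
Y(z,w)Y(w,z)=1,\\
Y_1(y,z)Y_2(x,z)Y_1(x,y)=Y_2(x,y)Y_1(x,z)Y_2(y,z).
\end{gathered}
\end{equation}

The Fock space $\cF$ of one site has the basis $|m\rangle$, $m\in\mathbb{Z}_{\ge0}^r$, and
\[
\beta_a^*|m\rangle=|m+1_a\rangle,\qquad \beta_a|m\rangle=(1-t^{m_a})|m-1_a\rangle,\qquad N_a|m\rangle=m_a|m\rangle,
\]
where $1_a$ is the $a$-th unit vector.
We write $N=\sum_aN_a$, $N_{>a}=\sum_{b>a}N_b$, and so on.
A second subscript indicates a site.
Let $\cS$ be spanned by the configurations of finitely many particles on the sites $1,2,\dots$.
On $\cS$, the letter $N$ denotes the total number of particles.
For $x_1\ge\dots\ge x_n$ put
\[
|\vec x;e_{\nu_1}\otimes\cdots\otimes e_{\nu_n}\rangle=\beta^*_{\nu_1,x_1}\cdots\beta^*_{\nu_n,x_n}\kvac,
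\]
and extend this linearly to $|\vec x;e\rangle$ with $e\in U^{\otimes n}$.
The columns of $S$ sum to one, so
\begin{equation}\label{eq:samesite}
|\vec x;S_ie\rangle=|\vec x;e\rangle\qquad\text{if }x_i=x_{i+1}.
\end{equation}
Functions of a configuration are linear forms on $\cS$.
Operators act on them from the right, as a backward generator does.

The site $j\ge1$ carries two arbitrary complex parameters $u_j,v_j$. We put
\[
\xi_j(z)=\frac{z-v_j}{1-u_jz},\qquad \eta_x(z)=\frac{z}{1-u_xz}\prod_{j=1}^{x-1}\xi_j(z).
\]
The system of \cite{T2} corresponds to $u_j=-1$ and $v_j=0$.

\begin{defn}
A \emph{wall} consists of a vector space $\cW$ and an element
$K(z)\in\mathrm{End}(V\otimes\cW)\otimes\mathbb{C}(z)$ satisfying the reflection equation
\begin{equation}\label{eq:RE}
\begin{gathered}
\check R(z,w)\,\Theta(w,z)=\Theta(z,w)\,\check R(z,w),\\
\Theta(w,z)=K^{(2)}(w)\,\check R(t\bar z,w)\,K^{(2)}(z).
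\end{gathered}
\end{equation}
It is \emph{scalar} if $\cW=\mathbb{C}$.
A \emph{reference vector} of a scalar wall is a row vector $\theta\in\mathbb{C}^r$ with $(1,\theta)K(z)=(1,\theta)$.
\end{defn}

We may always multiply $K(z)$ by a scalar function.
A stochastic wall, that is, a scalar wall whose columns sum to one, has the reference vector $(1,\dots,1)$.

\begin{ex}\label{ex:wall}
Let $G\in\mathrm{End}(V)$ be such that $G^{(2)}$ commutes with $S^{-1}G^{(2)}S^{-1}$.
By \cite[Proposition 1]{IO},
\begin{equation}\label{eq:bax}
K(z)=(1-Gz/t)(1-G\bar z)^{-1}
\end{equation}
is a wall.
If $G$ is diagonalizable, it has a left eigenvector $(1,\theta)$, and $\theta$ is a reference vector
of a scalar multiple of $K$.
The tensor representation of the Hecke algebra of type $B$ \cite{BWW} provides such a $G$.
With $a'=r-a$ and two parameters $\lambda,\lambda'$, it is
\begin{equation}\label{eq:typeB}
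Ge_a=\lambda e_{a'}\quad(a\le a'),\qquad Ge_a=(\lambda+\lambda')e_a-\lambda'e_{a'}\quad(a>a').
\end{equation}
\end{ex}

For any wall, let $\cW_0$ be the quotient of $\cW$ by the images of all $K(z)_{00}-1$ and $K(z)_{0a}$ $(a\ge1)$.
Let $\varpi:\cW\to\cW_0$ be the projection, and put
\[
\cK(z)=\frac{g(z,\bar z)K(z)_{00}-tK(z)_{**}}{f(z,\bar z)},\qquad
\sfb(z)=-\frac{t\,K(z)_{*0}}{f(z,\bar z)}.
\]

\begin{lem}\label{lem:wall}
The entries of $\cK(z)$ descend to $\cW_0$. There we have
$\cK(z)\cK(\bar z)=1$ and $\cK(z)\,\varpi\sfb(\bar z)=\varpi\sfb(z)$.
\end{lem}

\begin{proof}
Put $\rho=g(w,t\bar z)$, which is symmetric in $z$ and $w$.
For $a,c\ge1$ and $b,d\ge0$, the entries of $\Theta=\Theta(w,z)$ satisfy
\begin{equation}\label{eq:Theta}
\begin{gathered}
\Theta^{0a}_{0d}=(1+\rho)K(w)_{a0}K(z)_{0d}+(1-t+\rho)K(w)_{a*}K(z)_{*d},\\
\Theta^{0a}_{cd}=K(w)_{ac}K(z)_{0d},\qquad \Theta^{ab}_{0d}=tK(w)_{b0}K(z)_{ad},\\
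\varpi\Theta^{a0}_{cd}=\rho\,\delta_{ac}\delta_{d0}\,\varpi.
\end{gathered}
\end{equation}
The row $(a,0)$ of \eqref{eq:RE} reads
\[
t\,\Theta(w,z)^{0a}_{cd}+g(w,z)\Theta(w,z)^{a0}_{cd}=\bigl(\Theta(z,w)\check R(z,w)\bigr)^{a0}_{cd}\qquad(c,d\ge0).
\]
For $c\ge1$ it gives $\varpi K(w)_{ac}K(z)_{0d}=\delta_{d0}\,\varpi K(w)_{ac}$, which is the first claim.
For $c=d=0$ it gives
\begin{multline}\label{eq:E}
(1+\rho)K(w)_{*0}K(z)_{00}+(1-t+\rho)K(w)_{**}K(z)_{*0}\\
+g(w,z)K(w)_{00}K(z)_{*0}=f(z,w)K(z)_{00}K(w)_{*0}.
\end{multline}
Now set $w=\bar z$, so that $\rho=-1$.
Then \eqref{eq:E} yields $\cK(\bar z)\varpi\sfb(z)=\varpi\sfb(\bar z)$.
The entries with $c=0$ and $d\ge1$ yield, on $U\otimes\cW_0$,
\[
tK(\bar z)_{**}K(z)_{**}-g(\bar z,z)K(z)_{**}-g(z,\bar z)K(\bar z)_{**}=1.
\]
Since $t+g(z,w)g(w,z)=f(z,w)f(w,z)$, this means $\cK(\bar z)\cK(z)=1$.
\end{proof}

\section{Algebraic construction of the eigenfunctions}\label{sec:hecke}

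Let $\bK=\mathbb{C}(z_1,\dots,z_k)$.
The hyperoctahedral group $\fB_k$ acts on $\bK$ by substitutions $F\mapsto{}^{\sigma}F$.
Its generator $s_i$ $(i<k)$ exchanges $z_i$ and $z_{i+1}$, and $s_k$ replaces $z_k$ by $\bar z_k$.
For $F\in U^{\otimes k}\otimes\cW_0\otimes\bK$ we put
\[
\pi(s_i)F=Y_i(z_{i+1},z_i)\,{}^{s_i}F\quad(i<k),\qquad \pi(s_k)F=\cK^{(k)}(z_k)\,{}^{s_k}F.
\]

\begin{prop}\label{prop:action}
These operators define an action $\pi$ of $\fB_k$.
\end{prop}

All Coxeter relations follow from \eqref{eq:YBE} and Lemma \ref{lem:wall}, except the braid relation
between $s_{k-1}$ and $s_k$.
That relation is proved in Section \ref{subsec:proof1} before it is used.

\begin{defn}\label{def:h}
Let $\kappa\in\cW$, $e\in U^{\otimes n}$ and $x_1\ge\dots\ge x_n\ge1$.
If $m=k-n\ge0$, put
\begin{multline*}
h_{\vec z}(\kappa\otimes|\vec x;e\rangle)=\frac{(1-t)^n\,t^{-\binom n2-nm}}{2^m\,m!}
\sum_{\sigma\in\fB_k}\pi(\sigma)\Bigl[\prod_{i=1}^n\prod_{j=i+1}^kf(z_i,z_j)f(z_i,\bar z_j)\\
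\times\prod_{i=1}^n\eta_{x_i}(z_i)\;e\otimes\varpi\,\sfb^{(k)}(z_k)\cdots\sfb^{(n+1)}(z_{n+1})\kappa\Bigr].
\end{multline*}
If $n>k$, the value is zero.
\end{defn}

Theorem \ref{thm:main} will show in particular that the right side depends only on the vector
$\kappa\otimes|\vec x;e\rangle$.

For a scalar wall with $K_{0*}\ne0$ we have $\cW_0=0$, and a further step is needed.
Let $K$ be a scalar wall with a reference vector $\theta$, and suppose that all $u_j\ne0$, so that
$\eta_x(\infty)=\prod_{j\le x}(-1/u_j)$.
We add a site $0$ with Fock space $\cF$ and define
\[
L^{[0]}=\begin{pmatrix}1&\beta^*\\0&D\end{pmatrix},\qquad
D_{ab}=\begin{cases}t^{N_{\ge a}}&(a=b),\\-\beta_b^*\beta_at^{N_{>a}}&(a<b),\\0&(a>b),\end{cases}
\]
where $\beta^*=(\beta_1^*,\dots,\beta_r^*)$.
Then $\tilde K(z)=(L^{[0]})^{-1}K(z)L^{[0]}$ is a wall with $\cW=\cF$ (see Proposition \ref{prop:double}).
Define a linear form on $\cF$ by
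\[
\omega_\theta(|m\rangle)=t^{\binom{|m|}2}\prod_{a=1}^r(-\theta_a)^{m_a},\qquad |m|=m_1+\dots+m_r.
\]
Evaluating on $|m\rangle$ gives
$\omega_\theta\sum_a\theta_aD_{ab}=\theta_b\,\omega_\theta t^N=-\omega_\theta\beta_b^*$.
This says $\omega_\theta(1,\theta)L^{[0]}=\omega_\theta(1,0)$, whence
$\omega_\theta(1,0)\tilde K(z)=\omega_\theta(1,0)$.
So $\omega_\theta$ factors through the quotient $\cW_0$ attached to $\tilde K$.

For $J\subset\{1,\dots,n\}$, let $\sigma_J$ be the shortest permutation which moves the places in $J$ to the end.
Let $\ell(\sigma_J)$ be its length and $S_{\sigma_J}$ the product of the $S_i$ along a reduced word.
Let $\vec x[J]$ be obtained from $\vec x$ by deleting the $x_j$ with $j\in J$ and appending $|J|$ zeros.

\begin{defn}\label{def:G}
Define $\cG:\cS\to\cF\otimes\cS$, where the first factor is the site $0$, by
\[
\cG|\vec x;e\rangle=\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}\,t^{-\binom{|J|}2-\ell(\sigma_J)}
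\prod_{j\in J}\eta_{x_j}(\infty)\;|\vec x[J];S_{\sigma_J}e\rangle.
\]
Put $h^\theta_{\vec z}=\omega_\theta\circ\tilde h_{\vec z}\circ\cG$,
where $\tilde h_{\vec z}$ is the function of Definition \ref{def:h} for the wall $\tilde K$.
\end{defn}

That $\cG$ is well defined follows from Lemma \ref{lem:exp} below.

\section{The $q$-deformed bosonic operators and integrability}\label{sec:boson}

\subsection{The $L$-operator}

For parameters $u,v$, define $L(z)$ on $V\otimes\cF$ by
\begin{align*}
(1-uz)L(z)_{00}&=1-uzt^N,\qquad (1-uz)L(z)_{0b}=\beta_b^*(1-uvt^N),\\
(1-uz)L(z)_{a0}&=z\beta_at^{N_{>a}},\\
(1-uz)L(z)_{ab}&=\begin{cases}z\beta_b^*\beta_at^{N_{>a}}&(b<a),\\(z-vt^{N_a})t^{N_{>a}}&(b=a),\\
v\beta_b^*\beta_at^{N_{>a}}&(b>a),\end{cases}
\end{align*}
where $a,b\ge1$.
This is the $L$-operator of \cite{GGW} with the Fock representation transposed.
For $u=v$ it gives the vertex weights of \cite{BW1}.

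\begin{prop}[{\cite[Theorem 1]{GGW}}]
We have
\begin{equation}\label{eq:RLL}
\check R(z,w)L^{(1)}(z)L^{(2)}(w)=L^{(1)}(w)L^{(2)}(z)\check R(z,w).
\end{equation}
\end{prop}

The matrix $L^{[0]}$ is $L(0)$ at $(u,v)=(0,-1)$, so it satisfies \eqref{eq:RLL} as a constant matrix.

For each $m$, the operator $L(z)$ preserves the block spanned by $e_0\otimes|m\rangle$ and the vectors
$e_a\otimes|m-1_a\rangle$ with $m_a\ge1$.
On such a block, a telescoping sum gives
\begin{equation}\label{eq:stoch}
(1,-u,\dots,-u)L(z)=(1,1,\dots,1).
\end{equation}
Replace the row $0$ by $(1,\dots,1)$ and use it to clear the entries below the diagonal.
The other diagonal entries become $t^{m_a+\dots+m_r-1}(tz-v)/(1-uz)$, so $L(z)$ is invertible.
On the block $m=0$ it is the identity. On the block $m=1_a$ we have
\begin{equation}\label{eq:block}
\begin{gathered}
L(z)=\frac1{1-uz}\begin{pmatrix}1-tuz&1-uv\\(1-t)z&z-v\end{pmatrix},\\
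L(z/t)^{-1}=\frac1{z-v}\begin{pmatrix}z/t-v&uv-1\\-(1-t)z/t&1-uz\end{pmatrix}.
\end{gathered}
\end{equation}

\subsection{The monodromy matrices}

Let $L^{[j]}(z)$ be the $L$-operator of the site $j$, with parameters $u_j,v_j$.
Put $\bT(z)=L^{[1]}(z)\cdots L^{[M]}(z)$, $\bar\bT(z)=\bT(z)^{-1}$ and $\Xi(z)=\prod_{j=1}^M\xi_j(z)$, and define
\begin{gather*}
A(z)=\bT(z)_{00},\qquad C(z)=\bT(z)_{*0},\\
\hat C(z)=-t\,\Xi(z)\bar\bT(z/t)_{*0},\qquad \hat D(z)=\Xi(z)\bar\bT(z/t)_{**}.
\end{gather*}
By \eqref{eq:block}, these four operators do not change when an empty site is added on the right.
Hence they act on $\cS$.
The operators $A$ and $\hat D$ preserve $N$ and act as the identity on $\kvac$ and on $\bvac$.
The operators $C$ and $\hat C$ lower $N$ by one, and \eqref{eq:block} gives
\begin{equation}\label{eq:one}
\bvac C(z)|x;e\rangle=\bvac\hat C(z)|x;e\rangle=(1-t)\eta_x(z)\,e\qquad(e\in U).
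\end{equation}

\begin{prop}
For $a,b,d\ge1$ we have
\begin{gather}
Y(z,w)C^{(1)}(z)C^{(2)}(w)=C^{(1)}(w)C^{(2)}(z),\label{eq:CC}\\
C(z)A(w)=f(z,w)A(w)C(z)+g(z,w)A(z)C(w),\label{eq:CA}\\
\hat C_a(w)C_b(z)=t\,C_b(z)\hat C_a(w),\label{eq:ChC}\\
\hat C(w)A(z)=f(w,z)A(z)\hat C(w)+g(w,z)\hat D(w)C(z),\label{eq:hCA}\\
t\,C_b(z)\hat D(w)_{ad}=\sum_{c,c'\ge1}\hat D(w)_{ac'}\check R(z,w)^{c'b}_{cd}C_c(z)
+\delta_{bd}\,g(z,w)A(z)\hat C_a(w).\label{eq:CD}
\end{gather}
\end{prop}

\begin{proof}
The matrix $\bT$ satisfies \eqref{eq:RLL}, and the first two relations are entries of that equation.
The equation can also be written as
\begin{equation}\label{eq:mixed}
\bar\bT^{(1)}(y)\check R(z,y)\bT^{(1)}(z)=\bT^{(2)}(z)\check R(z,y)\bar\bT^{(2)}(y).
\end{equation}
Put $y=w/t$, $\bar C=\bar\bT(y)_{*0}$ and $\bar D=\bar\bT(y)_{**}$.
The entry ${}^{ab}_{00}$ of \eqref{eq:mixed} is \eqref{eq:ChC}. The entries ${}^{a0}_{00}$ and ${}^{ab}_{0d}$ are
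\begin{gather*}
f(z,y)\bar CA(z)+g(y,z)\bar DC(z)=tA(z)\bar C,\\
\sum_{c,c'}\bar D_{ac'}\check R(z,y)^{c'b}_{cd}C_c(z)-\delta_{bd}\,g(z,y)\bar C_aA(z)=tC_b(z)\bar D_{ad}.
\end{gather*}
We have $t/f(z,y)=f(w,z)$ and $t\,g(y,z)/f(z,y)=g(w,z)$, so the first of these is \eqref{eq:hCA}.
Use it to eliminate $\bar C_aA(z)$ from the second.
With $f(z,y)+g(z,y)=t$ and $g(z,y)f(w,z)=t\,g(z,w)$ this gives \eqref{eq:CD}.
\end{proof}

For a wall $K$ we introduce the double-row matrix and its normalized zeroth column,
\begin{equation}\label{eq:U}
\bU(z)=\bar\bT(z/t)K(z)\bT(\bar z),\qquad \cC(z)=-\frac{t\,\Xi(z)}{f(z,\bar z)}\,\bU(z)_{*0}.
\end{equation}
Multiplying out and applying \eqref{eq:hCA}, we find
\begin{multline}\label{eq:four}
\cC(z)=K(z)_{00}A(\bar z)\hat C(z)+\hat D(z)\cK(z)C(\bar z)\\
+\hat D(z)\sfb(z)A(\bar z)+f(z,\bar z)^{-1}\hat C(z)K(z)_{0*}C(\bar z).
\end{multline}
In particular $\cC(z)$ does not depend on $M$ and acts on $\cW\otimes\cS$.

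\begin{prop}\label{prop:double}
The matrices $\bU(z)$ and $\tilde K(z)$ satisfy \eqref{eq:RE}. Moreover,
\begin{equation}\label{eq:ZF}
Y(z,w)\,\cC^{(2)}(w)\cC^{(1)}(z)=\cC^{(2)}(z)\cC^{(1)}(w).
\end{equation}
\end{prop}

\begin{proof}
The first claim is Sklyanin's argument \cite{Sk}.
By \eqref{eq:mixed}, the product $\Theta(w,z)$ formed from $\bU$ equals
\[
\bar\bT^{(2)}(w/t)\bar\bT^{(1)}(z/t)\;\Theta(w,z)\;\bT^{(1)}(\bar w)\bT^{(2)}(\bar z),
\]
where the middle factor is formed from $K$.
Now move $\check R(z,w)=\check R(\bar w,\bar z)$ through these three factors.
The same computation applies to $L^{[0]}$ in place of $\bT$.
By \eqref{eq:Theta}, the entries ${}^{ab}_{00}$ with $a,b\ge1$ of \eqref{eq:RE} for $\bU$ give \eqref{eq:ZF}.
\end{proof}

\subsection{The transfer matrix}

In this subsection we assume that
\begin{equation}\label{eq:tail}
u_j=u\quad\text{and}\quad uv_j\ne1\qquad\text{for all large }j.
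\end{equation}
We expand rational functions of $w$ as Laurent series in $\zeta=w^{-1}-u$.

\begin{prop}\label{prop:ladder}
On each vector, $\bU(w)_{00}$ converges coefficientwise as $M\to\infty$. The limit $\cA(w)$ satisfies
\[
\cC(z)\cA(w)=t^{-1}f(w,z)f(w,\bar z)\,\cA(w)\cC(z).
\]
\end{prop}

\begin{proof}
Fix $s\in\cW\otimes\cS$.
For large $j$ we have $\xi_j(w)^{-1}=O(\zeta)$. Hence \eqref{eq:U} gives
\begin{equation}\label{eq:small}
\bU(w)_{*0}\,s=O(\zeta^{M-c})
\end{equation}
with $c$ independent of $M$.
By \eqref{eq:block}, passing from $M$ to $M+1$ changes $\bU(w)_{00}s$ by
$\frac{uv_{M+1}-1}{w-v_{M+1}}\sum_a\beta^*_{a,M+1}\bU(w)_{a0}s$. This proves the convergence.

Next apply \eqref{eq:E} for $\bU$, with $z$ and $w$ exchanged, to $s$, and multiply by the scalar in \eqref{eq:U}.
The two terms ending in $\bU(w)_{*0}$ disappear in the limit by \eqref{eq:small}.
What remains is the claim, since $1+\rho=t/f(w,\bar z)$.
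\end{proof}

We call $\cA(w)$ the transfer matrix. In the setting of Definition \ref{def:G} we put
\[
\Omega_\theta|\vec x;e_{\nu_1}\otimes\cdots\otimes e_{\nu_n}\rangle=\prod_{i=1}^n\theta_{\nu_i}\eta_{x_i}(\infty).
\]
If $u_j=-1$ and $\theta=(1,\dots,1)$, this is the constant function $1$.

\begin{lem}\label{lem:ref}
The maps $\varpi\otimes\bvac$ and $\Omega_\theta$ are fixed by $\cA(w)$.
\end{lem}

\begin{proof}
The first is clear from $\bvac(1,0)\bT(z)=\bvac(1,0)$ and the definition of $\varpi$.
For the second, put $\theta'=\eta_M(\infty)\theta$.
Applying \eqref{eq:stoch} at each site gives $\Omega_\theta(1,\theta)\bT(z)=\Omega_\theta(1,\theta')$ for all $z$.
Therefore $\Omega_\theta(1,\theta')\bU(w)=\Omega_\theta(1,\theta')$.
Take the zeroth column and use \eqref{eq:small}.
\end{proof}

\begin{ex}\label{ex:boson}
Let $u_j=v_j=0$, and let $K$ be \eqref{eq:bax}, where the zeroth row and column of $G$ vanish.
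Then $L(z)=\mathrm{diag}(1,z,\dots,z)L(1)$.
The entries $00$, $0a$ and $a0$ of $L(1)^{-1}$ are $t^{-N}$, $-t^{-N}\beta_a^*$ and $-\beta_at^{-N_{\ge a}}$,
as one checks by multiplication.
Expanding \eqref{eq:U} gives $t^N\cA(w)=1+w^{-1}H+O(w^{-2})$ with
\begin{multline*}
H=\sum_{j\ge1}\sum_a\bigl(\beta^*_{a,j+1}\beta_{a,j}t^{N_{<a,j}}
+\epsilon\,\beta^*_{a,j}\beta_{a,j+1}t^{N_{>a,j+1}}\bigr)\\
+\epsilon\sum_{a,b}G_{ab}\,\beta^*_{a,1}\beta_{b,1}t^{N_{>b,1}}.
\end{multline*}
The amplitudes of the left jumps are proportional to the rates of \cite{T1,T2}.
A particle which tries to leave the site $1$ to the left stays there and is recolored by $G$.
\end{ex}

\begin{ex}\label{ex:asep}
Let $u_j=-1$, $v_j=-1/t$ and $\epsilon=1/t$.
The configurations with at most one particle per site span an invariant subspace.
On it each site is a copy of $V$, and $L(z)$ is $Y(z,-1/t)$ followed by the flip of the two factors.

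Given $\alpha,\gamma>0$, choose $c$ with $(t-\alpha c)(t+\gamma c)=t(1-t)c$.
Take $G$ as in \eqref{eq:typeB} with $\lambda=-\alpha c$ and $\lambda'=\gamma c$,
and normalize \eqref{eq:bax} to be stochastic.
In $\bU(w)$ the flips cancel. At $w=-1$ each remaining factor is the identity, and
\[
\cA(w)=1+\frac{2(w+1)}{1-t}\Bigl(\sum_{j\ge1}(S_{j+1,j}-1)-\frac{G_1-\lambda}{c}\Bigr)+O((w+1)^2),
\]
where the subscripts denote sites.
The operator in parentheses generates the multi-species exclusion process on the half-line,
with a boundary of the type considered in \cite{CGGW}.
A higher color passes a lower one to the right at rate $t$ and to the left at rate $1$.
At the site $1$ the state $a$ turns into $r-a$, at rate $\alpha$ if $a<r-a$ and at rate $\gamma$ if $a>r-a$.
In particular, particles of color $r$ enter at rate $\alpha$ and leave at rate $\gamma$.
\end{ex}

\section{Main theorem and its proof}\label{sec:main}

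\subsection{Main theorem}

Define
\begin{align*}
\psi_{\vec z}&=(\varpi\otimes\bvac)\,\cC^{(k)}(z_k)\cdots\cC^{(1)}(z_1),\\
\psi^\theta_{\vec z}&=\Omega_\theta\,\cC^{(k)}(z_k)\cdots\cC^{(1)}(z_1).
\end{align*}

\begin{thm}\label{thm:main}
Let $k,r\ge1$, and let the parameters $u_j,v_j$ be arbitrary.
\begin{enumerate}
\item For every wall, $h_{\vec z}=\psi_{\vec z}$.
\item If all $u_j\ne0$, then $h^\theta_{\vec z}=\psi^\theta_{\vec z}$
for every scalar wall with a reference vector $\theta$. In particular this holds for every stochastic wall.
\end{enumerate}
\end{thm}

Before the proof we draw some consequences.

\begin{cor}\label{cor:eigen}
Assume \eqref{eq:tail}. The components of $h_{\vec z}$ and of $h^\theta_{\vec z}$ are eigenfunctions of $\cA(w)$
with the eigenvalue
\[
t^{-k}\prod_{i=1}^kf(w,z_i)f(w,\bar z_i).
\]
Suppose also that $u_j,v_j$ do not depend on $j$ and that $\vec z$ is generic.
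Then the $r^k$ components of $h^\theta_{\vec z}$ are linearly independent, and so are those of $h_{\vec z}$
for a scalar wall with $\cW_0\ne0$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:main}, Proposition \ref{prop:ladder} and Lemma \ref{lem:ref}.
For the second, write $\xi=\xi_j$ and evaluate on $|\vec x;e\rangle$ with $x_1>\dots>x_k$.
The value is a combination of exponentials in $\vec x$ whose bases are among
$\xi(z_i)$, $\xi(\bar z_i)$ and $\xi(\infty)$. These numbers are distinct.
The exponential $\prod_i\xi(z_i)^{x_i}$ arises only from $J=\emptyset$ and $\sigma=1$,
and its coefficient is a non-zero multiple of $e$.
\end{proof}

The eigenvalue is $(1-t)\sum_i(z_i+\bar z_i)$ for the operator $H$ of Example \ref{ex:boson}.
For the generator of Example \ref{ex:asep} it is
$-(1-t)^2\sum_iz_i/((1+z_i)(1+tz_i))$.

\begin{ex}
Let $k=r=1$, $u_j=-1$ and $\theta=1$. On a configuration $x_1\ge\dots\ge x_n$ we get
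\[
h^\theta_z=(1-t)\sum_{j=1}^nt^{1-j}\bigl(\eta_{x_j}(z)+\varkappa\,\eta_{x_j}(\bar z)\bigr)
-\frac{t^{1-n}K(z)_{10}}{f(z,\bar z)},
\]
where $\varkappa=\bigl(g(z,\bar z)-tK(z)_{11}+K(z)_{10}\bigr)/f(z,\bar z)$.
\end{ex}

\begin{rem}\label{rem:source}
Take $K=1$, so that $\cK=-1$ and $\sfb=0$, and let $\epsilon\to0$.
Then $\cC(z)\to\hat C(z)$ by \eqref{eq:four}.
Since $\eta_x(0)=0$, only $\sigma\in\fS_k$ survive in $h_{\vec z}$.
By Lemma \ref{lem:move} (1) below, Theorem \ref{thm:main} (1) becomes Proposition \ref{prop:A}.

For $u_j=-1$ and $v_j=0$ that proposition is the main theorem of \cite{T2}.
To compare them, rescale each basis vector of $U^{\otimes k}$ by $q$ to the power of its number of inversions.
This turns $S$ into the symmetric matrix $R$ of \cite{T2}, and the two formulas are then transposes of each other.
\end{rem}

\begin{rem}
The theorem gives no eigenfunctions for a scalar wall which has no constant left eigenvector $(1,\theta)$.
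An example is \eqref{eq:bax} with $r=1$ and $G$ strictly upper triangular and non-zero.
We also make no claim that the eigenfunctions are complete.
\end{rem}

\subsection{The formula without a wall}

Put
\[
\Phi(y_1,\dots,y_n)=\bvac C^{(1)}(y_1)\cdots C^{(n)}(y_n).
\]
The next proposition is the inhomogeneous form of the theorem of \cite{T2}.
It is essentially known \cite{BW1,BW2}. We prove it because the same lemmas are needed for the wall.

\begin{prop}\label{prop:A}
For $x_1\ge\dots\ge x_k\ge1$ and $e\in U^{\otimes k}$,
\[
\Phi(z_1,\dots,z_k)|\vec x;e\rangle=(1-t)^k\sum_{\sigma\in\fS_k}\pi(\sigma)
\Bigl[\prod_{i<j}f(z_i,z_j)\prod_{i=1}^k\eta_{x_i}(z_i)\;e\Bigr].
\]
\end{prop}

Both this identity and Theorem \ref{thm:main} (1) involve, for a given configuration, only the parameters
$u_j,v_j$ with $j\le x_1$.
So until the end of Section \ref{subsec:proof1} we may assume that $u_j=v_j=0$ for all large $j$.

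Let $Z=\{z_1,\bar z_1,\dots,z_k,\bar z_k\}$.
For $I=\{y_1,\dots,y_n\}\subset Z$, let $\cM_I$ be the $\bK$-span of the components of $\Phi(y_1,\dots,y_n)$,
regarded as $\bK$-valued functions of a configuration.
By \eqref{eq:CC} it does not depend on the ordering of $I$.

\begin{lem}\label{lem:move}
Let $y\in Z\setminus I$ and $\Phi=\Phi(y_1,\dots,y_n)$.
Write $\equiv$ for equality modulo $\sum_{y'\in I}\cM_{(I\setminus\{y'\})\cup\{y\}}$. Then:
\begin{enumerate}
\item $\sum_ae_a\otimes\Phi\,\hat C_a(y)=t^{-n}\Phi(y,y_1,\dots,y_n)$;
\item $\Phi\,A(y)\equiv\prod_if(y_i,y)\,\Phi$;
\item $\sum_ae_a\otimes\Phi\,\hat D(y)_{ad}\equiv t^{-n}\check R_1(y_1,y)\cdots\check R_n(y_n,y)(\Phi\otimes e_d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:ChC} and \eqref{eq:one}.
For (2), move $A(y)$ to the left by \eqref{eq:CA}.
If the second term is used at the place $i$, it leaves $C(y)$ there, and $A(y_i)$ acts on the first $i-1$ factors.
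By induction, exactly one of $y_1,\dots,y_i$ is then lost.
Part (3) follows in the same way from \eqref{eq:CD}, (1) and (2).
\end{proof}

\begin{lem}\label{lem:indep}
Suppose that Proposition \ref{prop:A} holds for $n$ particles.
Choose one ordering $\vec y$ of each $n$-element subset of $Z$.
Then the components of all these $\Phi(\vec y)$ are linearly independent over $\bK$.
\end{lem}

\begin{proof}
For large $x$, the function $\eta_x(y)$ is $y^x$ times a non-zero factor independent of $x$.
The functions $\vec x\mapsto\prod_iy_i^{x_i}$ attached to distinct sequences in $Z$ are linearly independent
on the cone $x_1\ge\dots\ge x_n\gg0$.
The one attached to a chosen $\vec y$ occurs only in $\Phi(\vec y)|\vec x;e\rangle$,
with a non-zero multiple of $e$ as its coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
We use induction on $k$.
An empty site to the left of all particles multiplies both sides by $\prod_i\xi_j(z_i)$, where $j$ is that site.
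So we may assume $x_k=1$.

First let all particles be at the site $1$.
The left side is $\prod_i\eta_1(z_i)\,\Gamma(e)$, where $\Gamma(e)$ is the vacuum matrix element of a product of
the operators $\beta_at^{N_{>a}}$.
Put $\Delta=\prod_{i<j}f(z_i,z_j)$ and $P(e)=\sum_\sigma\pi(\sigma)[\Delta e]$.
We must show $\Gamma=(1-t)^kP$.
The Hecke algebra is semisimple. Let $\Pi$ be the projection of $U^{\otimes k}$ onto the vectors fixed by all $S_i$,
along the images of the $S_i-1$.
Since
\[
(1+\pi(s_i))[\Delta e]=\Delta\,f(z_i,z_{i+1})^{-1}(S_i+t)e,
\]
we have $P(S_ie)=P(e)$.
On the fixed vectors every $Y_i$ is the identity, and
$\sum_\sigma{}^\sigma\Delta=(t;t)_k/(1-t)^k$ by \cite[III (1.4)]{Mac}.
Hence $(1-t)^kP=(t;t)_k\Pi$.

On the other side, $\Gamma(e)$ is fixed by the $S_i$ because of \eqref{eq:CC}.
The fixed vectors with a given multiset of colors form a line, spanned by a vector with positive coordinates.
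For a basis vector $e$, the coordinates of $\Pi e$ sum to $1$.
Those of $\Gamma(e)$ sum to $(t;t)_k$, because $\sum_a(1-t^{N_a})t^{N_{>a}}=1-t^N$.
Thus $\Gamma=(t;t)_k\Pi$, as required.

Now let $m\ge1$ particles be at the site $1$ and $n=k-m$ further to the right.
Let a prime refer to the sites $2,3,\dots$, and substitute
\[
C(z)=L^{[1]}(z)_{*0}A'(z)+L^{[1]}(z)_{**}C'(z)
\]
into $\Phi(z_1,\dots,z_k)$.
By Lemma \ref{lem:move}, as a function of the last $n$ particles it is a sum of terms $[\Phi]_I$
with components in $\cM'_I$, where $I\subset\{z_1,\dots,z_k\}$ and $|I|=n$.
By the induction hypothesis and Lemma \ref{lem:indep}, this decomposition is unique.
Since $\Phi$ is $\pi(\fS_k)$-invariant by \eqref{eq:CC}, we get $\pi(\sigma)[\Phi]_I=[\Phi]_{\sigma I}$.

Apply the factors from left to right. The largest index of a variable in $I$ never decreases.
So $I_0=\{z_1,\dots,z_n\}$ arises only if $C'$ is chosen in the first $n$ factors and
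the displayed term of Lemma \ref{lem:move} (2) in the others.
Since $\langle0|L^{[1]}(z)_{**}=\xi_1(z)\langle0|$, we obtain
\[
[\Phi]_{I_0}=\prod_{i\le n<j}f(z_i,z_j)\prod_{i\le n}\xi_1(z_i)\prod_{j>n}\eta_1(z_j)\;\Phi'(z_1,\dots,z_n)\otimes\Gamma.
\]
Insert the formulas for $\Phi'$ and $\Gamma$, and sum over $\fS_k/(\fS_n\times\fS_m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}\label{subsec:proof1}

By Lemma \ref{lem:indep}, the sum of all $\cM_I$ is now direct.
By \eqref{eq:four} and Lemma \ref{lem:move}, we can write
$\psi=\psi_{\vec z}=\sum_{I\subset Z}[\psi]_I$ uniquely, where $[\psi]_I$ has components in $\cM_I$.
Applying $\cC(z_j)$ can add only $z_j$ and $\bar z_j$ to $I$.

\begin{lem}\label{lem:sym}
We have $\pi(s_i)[\psi]_I=[\psi]_{s_iI}$ for $1\le i\le k$.
If $I$ contains a pair $\{z_j,\bar z_j\}$, then $[\psi]_I=0$.
\end{lem}

\begin{proof}
By \eqref{eq:four} and \eqref{eq:one},
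\begin{equation}\label{eq:first}
(\varpi\otimes\bvac)\,\cC(z)=\Phi(z)\varpi+\cK(z)\Phi(\bar z)\varpi+\varpi\sfb(z)\bvac.
\end{equation}
By Lemma \ref{lem:wall}, this is unchanged if we replace $z$ by $\bar z$ and multiply by $\cK(z)$.
So $\pi(s_k)$ fixes $\psi$. The other $\pi(s_i)$ fix $\psi$ by \eqref{eq:ZF}.
The first claim follows from the uniqueness of the decomposition.

No term of \eqref{eq:first} contains both $z$ and $\bar z$, and later factors cannot add $z_k$ or $\bar z_k$.
This proves the second claim for $j=k$. The action of $\fS_k$ gives it for all $j$.
\end{proof}

\begin{lem}\label{lem:lead}
Let $0\le n\le k$ and $m=k-n$. Then
\begin{multline*}
[\psi]_{\{z_1,\dots,z_n\}}=t^{-\binom n2-nm}\prod_{i<j\le n}f(z_i,\bar z_j)\prod_{i\le n<j}f(z_i,z_j)f(z_i,\bar z_j)\\
\times\Phi(z_1,\dots,z_n)\otimes\varpi\,\sfb^{(k)}(z_k)\cdots\sfb^{(n+1)}(z_{n+1}).
\end{multline*}
\end{lem}

\begin{proof}
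We compute the component for $I=\{z_{m+1},\dots,z_k\}$ and then permute the variables.
Put $\psi_j=(\varpi\otimes\bvac)\,\cC^{(k)}(z_k)\cdots\cC^{(j)}(z_j)$ and $I_j=\{z_j,\dots,z_k\}$.
Lemma \ref{lem:sym} applies to each $\psi_j$.

Let $j>m$.
A component $[\psi_{j+1}]_J$ can contribute to $[\psi_j]_{I_j}$ only if $J\supset I_{j+1}$.
Since $J$ contains no pair, $J=I_{j+1}$.
The second and fourth terms of \eqref{eq:four} add $\bar z_j$, and the third keeps the size of $J$.
So only the first term contributes, through the displayed term of Lemma \ref{lem:move} (2).
Using $\varpi K_{00}=\varpi$ and Lemma \ref{lem:move} (1), we get by descending induction
\[
[\psi_{m+1}]_I=t^{-\binom n2}\prod_{m<i<j}f(z_j,\bar z_i)\;\Phi(z_{m+1},\dots,z_k)\,\varpi.
\]

Let $j\le m$.
The set $I$ contains neither $z_j$ nor $\bar z_j$.
So $[\psi_j]_I$ comes only from $[\psi_{j+1}]_I$ and the third term of \eqref{eq:four},
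through the displayed terms of Lemma \ref{lem:move} (3) and (2).
This step multiplies by $t^{-n}\prod_{l>m}f(z_l,z_j)f(z_l,\bar z_j)$ and applies $\sfb(z_j)$ to $\cW$.
It also carries the index of $\sfb(z_j)$ from the right of the $n$ indices of $\Phi$ to their left,
by means of the operators $Y(z_l,z_j)$ with $l>m$.

Together these operators $Y$ transport the order $(z_{m+1},\dots,z_k,z_1,\dots,z_m)$ to the order $(z_1,\dots,z_k)$.
Let $\tau\in\fS_k$ substitute the former order for the latter.
We have shown that $[\psi]_I$ is $\pi(\tau)$ applied to the right side of the lemma.
Now use Lemma \ref{lem:sym}.
\end{proof}

We can now complete the proof of Proposition \ref{prop:action}. It suffices to take $k=2$.
The operators $(\pi(s_1)\pi(s_2))^2$ and $(\pi(s_2)\pi(s_1))^2$ each consist of the substitution
$z_i\mapsto\bar z_i$ followed by a linear operator on $U^{\otimes2}\otimes\cW_0\otimes\bK$.
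By Lemmas \ref{lem:sym} and \ref{lem:lead}, both send $t^{-1}f(z_1,\bar z_2)\Phi(z_1,z_2)\varpi$ to
$[\psi]_{\{\bar z_1,\bar z_2\}}$.
The components of $\Phi(\bar z_1,\bar z_2)$ are linearly independent, so the two linear operators coincide.

Finally we evaluate $\psi$ on a configuration of $n$ particles. Only the sets with $|I|=n$ contribute.
If $n>k$, each of them contains a pair, and the value is zero.
If $n\le k$, those without a pair form the $\fB_k$-orbit of $\{z_1,\dots,z_n\}$.
Its stabilizer is $\fS_n\times\fB_m$, where $\fB_m$ acts on the last $m$ variables.
Sum Lemma \ref{lem:lead} over the orbit and insert Proposition \ref{prop:A}.
The result is the sum over $\fB_k/\fB_m$ of the terms in Definition \ref{def:h}.
The bracket there is $\pi(\fB_m)$-invariant, because
$\varpi\,\sfb^{(k)}(z_k)\cdots\sfb^{(n+1)}(z_{n+1})$ is the value of $\psi_{n+1}$ on the empty configuration.
Since $|\fB_m|=2^mm!$, Theorem \ref{thm:main} (1) follows. \qed

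\subsection{Proof of Theorem \ref{thm:main} (2)}

Now all $u_j\ne0$. Then $\bT(\infty)$ exists and is lower triangular, and $A(\infty)=t^N$.
Put $E_a=t^{-N}C_a(\infty)$, and define on $\cF\otimes\cS$
\[
X=\sum_{a=1}^r\beta_a^*\otimes E_a,\qquad \mathcal{E}=\sum_{p\ge0}\frac{(-X)^p}{(t;t)_p}.
\]
The sum is finite on each vector.

\begin{lem}\label{lem:exp}
We have $\cG s=\mathcal{E}(|0\rangle\otimes s)$ for $s\in\cS$.
\end{lem}

\begin{proof}
The matrix $L(\infty)$ does not depend on $v$.
Take the rows $(0,a)$ of \eqref{eq:RLL} with $v=w=0$ and $z\to\infty$.
After multiplying by the $L$-operators of the sites $1,\dots,M-1$ we get, for $a,b,c\ge1$,
\begin{align*}
\bT(\infty)_{a0}\,\beta^*_{c,M}&=t\,\beta^*_{c,M}\bT(\infty)_{a0}+(1-t)\bT(\infty)_{ac},\\
\bT(\infty)_{ab}\,\beta^*_{c,M}&=\sum_{b',c'\ge1}S^{c'b'}_{bc}\,\beta^*_{c',M}\bT(\infty)_{ab'}.
\end{align*}
If the site $M$ is empty, it contributes the factor $1$ to $\bT(\infty)_{a0}$ and $-1/u_M$ to $\bT(\infty)_{ab}$.
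Commute through the particles one at a time, starting from the rightmost. This gives
\[
X(|0\rangle\otimes|\vec x;e\rangle)=(1-t)\sum_{j=1}^nt^{j-n}\eta_{x_j}(\infty)\,
|\vec x[\{j\}];S_{n-1}\cdots S_je\rangle.
\]
The same formula applies when the site $0$ is occupied, with $n$ counting the particles on the other sites.

Let $(-1)^p\cG_p$ be the part of $\cG|\vec x;e\rangle$ with $|J|=p$, and apply $X$ to $\cG_p$.
The term indexed by $J$ and $j\notin J$ carries the permutation $\tau\sigma_{J\cup\{j\}}$,
where $\tau$ permutes the last $p+1$ places and has length $\#\{i\in J: i<j\}$.
The lengths add, and $S_\tau$ can be dropped by \eqref{eq:samesite}.
Hence the $p+1$ choices of $j$ in a given set $J\cup\{j\}$ produce the factor
$(1-t)\sum_{i=0}^pt^{-i}=t^{-p}(1-t^{p+1})$.
Thus $X\cG_p=(1-t^{p+1})\cG_{p+1}$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:intertwine}
Let $\tilde\cC(z)$ be the operator \eqref{eq:U} for the wall $\tilde K$. Then $\cG\,\cC(z)=\tilde\cC(z)\,\cG$.
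\end{prop}

\begin{proof}
The double-row matrix of $\tilde K$ is that of $K$ with $\bT$ replaced by $L^{[0]}\bT$.
Put $B=\beta^*D^{-1}$. This replacement changes $A,C,\hat C,\hat D$ into
\[
A+\beta^*C,\qquad DC,\qquad \hat C,\qquad \hat DD^{-1}+t^{-1}\hat CB,
\]
where all operators of the sites $j\ge1$ have the same argument $y$.
It suffices to show that $\cG$ intertwines each of the four operators with its replacement.
As $D$ acts as the identity on $|0\rangle$, by Lemma \ref{lem:exp} it is enough to prove
\begin{equation}\label{eq:goal}
\begin{gathered}
[X,DC]=[X,\hat C]=0,\qquad \mathcal{E}A=(A+\beta^*C)\mathcal{E},\\
\mathcal{E}\hat DD^{-1}=(\hat DD^{-1}+t^{-1}\hat CB)\mathcal{E}.
\end{gathered}
\end{equation}

Letting $z\to\infty$ in \eqref{eq:CC}, \eqref{eq:CA}, \eqref{eq:ChC} and \eqref{eq:CD} gives
\begin{gather*}
E^{(1)}C^{(2)}=tS^{-1}C^{(1)}E^{(2)},\qquad EA=AE-(1-t)C,\qquad [E_b,\hat C_a]=0,\\
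tE_b\hat D_{ad}=\sum_{c,c'}\hat D_{ac'}S^{c'b}_{cd}E_c-(1-t)\delta_{bd}\hat C_a.
\end{gather*}
On the site $0$ we have $\sum_{c',d'}\beta^*_{c'}\beta^*_{d'}S^{c'd'}_{cd}=\beta^*_c\beta^*_d$.
The rows $(0,a)$ of \eqref{eq:RLL} for $L^{[0]}$ give the first of the two equivalent relations
\begin{equation}\label{eq:Dbeta}
\begin{gathered}
D_{ac}\beta_d^*=\sum_{c',d'}\beta^*_{c'}D_{ad'}(tS^{-1})^{c'd'}_{cd},\\
\sum_{b,d}\beta_b^*\,S^{c'b}_{cd}\,(D^{-1})_{da}=t\,(D^{-1})_{c'a}\beta_c^*.
\end{gathered}
\end{equation}
Multiplying the second on the left by $\beta^*_{c'}$ and summing over $c'$ gives $\beta_c^*B_a=tB_a\beta_c^*$.

Thus $X$ commutes with $\hat C$, and with $DC$ by the first relation in \eqref{eq:Dbeta}.
The remaining relations above show that
\[
XP=PX-(1-t)Q,\qquad XQ=tQX
\]
holds both for $(P,Q)=(A,\beta^*C)$ and for $(P,Q)=(\hat DD^{-1},t^{-1}\hat CB)$.
In either case $X^pP=PX^p-(1-t^p)QX^{p-1}$, and therefore $\mathcal{E}P=(P+Q)\mathcal{E}$.
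This proves \eqref{eq:goal}.
\end{proof}

In $(\omega_\theta\otimes\bvac)\,\cG$ only the term $J=\{1,\dots,n\}$ survives, and it equals $\Omega_\theta$.
By Proposition \ref{prop:intertwine} and Theorem \ref{thm:main} (1) for the wall $\tilde K$,
\[
\psi^\theta_{\vec z}=(\omega_\theta\otimes\bvac)\,\tilde\cC^{(k)}(z_k)\cdots\tilde\cC^{(1)}(z_1)\,\cG
=\omega_\theta\circ\tilde h_{\vec z}\circ\cG=h^\theta_{\vec z}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
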